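\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ab}{\bar\alpha}
\newcommand{\qh}{\hat q}
\begin{document}

\title{Heavy quark energy loss to all orders in $\alpha_s\ln^2\gamma$\\
and its effects on lepton spectra in heavy-ion collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the energy loss of a fast heavy quark in a quark-gluon plasma, and its fluctuations, beyond leading order. The double logarithms of the Lorentz factor $\gamma$ are summed in closed form for the mean loss and for both momentum diffusion coefficients, including the dead cone, multiple scattering and quark recoil. They change the power of $\gamma$ in all three quantities. We also obtain the asymptotic growth with a running coupling and show that, given collinear factorization, the third cumulant of the loss is fixed by the quark and gluon enthalpies at any plasma coupling. The resulting suppression of dileptons and single leptons from heavy quark decays is given analytically.
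\end{abstract}

\maketitle

\section{Introduction}

Charm and bottom quarks are created before a quark-gluon plasma forms and must then cross it. The momentum they lose on the way is recorded in the spectra of their decay leptons. Lin and Vogt \cite{lv} showed that this loss strongly suppresses high-mass dileptons at the LHC and leaves bottom decays as the main source. They assumed $dE/dx=-1$ GeV/fm for both flavors, with a Poisson-distributed number of scatterings. To go beyond this assumption one must calculate the loss and its fluctuations as functions of the quark mass and momentum.

For relativistic heavy quarks these quantities are known in perturbation theory at leading order. The elastic drag and diffusion were obtained in Refs.~\cite{bt,mt}. Du Plessis and Scheihing-Hitschfeld \cite{ds} recently found all cumulants of the momentum transfer at order $g^4$, as needed for the transport equation of Ref.~\cite{rsw}. Induced radiation \cite{bdmps,zak} is limited by the dead cone \cite{dk,asw}, and in a thick plasma it gives a loss rate proportional to $\gamma^{2/3}$ \cite{dmmwx,ps}. In strongly coupled ${\cal N}=4$ plasma the drag and the transverse and longitudinal diffusion coefficients instead grow as $\gamma$, $\gamma^{1/2}$ and $\gamma^{5/2}$ \cite{ads}.

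For massless partons, leading order is known to be insufficient. Liou, Mueller and Wu \cite{lmw} found corrections to momentum broadening of relative size $\alpha_s\ln^2(LT)$ in a plasma of length $L$ and temperature $T$. These corrections renormalize the transport coefficient $\qh$ and also enter the radiation rate \cite{bmt,iancu,wu,it,cmt}. To our knowledge they have not been obtained for heavy quark transport. The heavy quark logarithms studied in Ref.~\cite{blok} have a different origin, the splitting of the jet after its production.

In this paper, we sum these corrections for a heavy quark. The mass removes the dependence on $L$ and replaces it by a dependence on $\gamma$. With $\ab=\alpha_sN_c/\pi$, the leading-order powers $\gamma^{2/3}$, $\gamma^0$ and $\gamma^2$ become, for a sufficiently heavy quark and up to logarithms,
\begin{equation}
-\frac{dE}{dx}\propto\gamma^{\frac23+\frac89\sqrt{\ab}},\qquad
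\kappa_T\propto\gamma^{\sqrt{2\ab}},\qquad
\kappa_L\propto\gamma^{2+\sqrt{2\ab}} .
\label{powers}
\end{equation}
The full results, with their normalizations, are Eqs.~(\ref{F}), (\ref{kT}) and (\ref{kL}).

Section~\ref{model} defines the approximation and states the published results we use. Section~\ref{hvq} contains the calculation of the loss and its fluctuations. The consequences for dileptons and single leptons are given in sections~\ref{dil} and \ref{single}. Section~\ref{sum} discusses the limits of the results.

\section{Modeling the Energy Loss}
\label{model}

Consider a quark of mass $m$ and energy $E=\gamma m$ in the rest frame of the plasma. Let $\kappa_j$ be the $j$th cumulant, per unit time, of the longitudinal momentum it loses. Then $F\equiv\kappa_1=-dE/dx$ and $\kappa_L\equiv\kappa_2$. The mean squared transverse momentum gained per unit time is $2\kappa_T$. The plasma is taken to be longer than all formation times that contribute.

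We write
\begin{equation}
y=\ln\gamma,\qquad y_m=\ln(m/T).
\end{equation}
The double-logarithmic limit is $\ab\to0$ with $\ab y^2$ and $\ab y_m^2$ fixed. Constants and powers of $\alpha_s$ inside logarithms are dropped in this limit, as is the running of the coupling. The neglected terms are of relative order $(\ln y)/y$. They include the thermal effects on the limits of integration studied in Ref.~\cite{gw}. We treat the range $0<y<3y_m$, in which the typical radiated gluon is much softer than the quark.

A color dipole of size $r=1/k$ that exists for a time $t$ is damped by the plasma at the rate $\qh_Rr^2/4$, where $R=F,A$ labels its color representation. We use the variables
\begin{equation}
Y=\ln(tT),\qquad \rho=\ln(k^2/T^2),
\end{equation}
and write $\qh_F=\qh_0\,q(Y,\rho)$ and $\qh_A=(N_c/C_F)\qh_F$. Coulomb scattering alone gives $q=\rho$. For $N_c=3$,
\begin{equation}
\qh_0=4\pi\alpha_s^2\left(\tfrac12n_g+\tfrac29n_q\right)
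=\frac{8\zeta(3)}{\pi}(4+n_f)\,\alpha_s^2T^3 ,
\label{q0}
\end{equation}
where $n_g$ is the gluon density and $n_q$ the density of quarks plus antiquarks. The latter supply a fraction $f_q=n_f/(4+n_f)$ of $\qh_0$.

Two published results are needed. The first is the leading-order rate for radiating a gluon of energy $T\ll\omega\ll E$ \cite{zak,asw},
\begin{equation}
\omega\frac{d\Gamma}{d\omega}=\frac{2\alpha_sC_F}{\pi}\,{\rm Re}\int_0^\infty\! dt\;
e^{-i\omega t/2\gamma^2}\left[\frac1{t^2}-\frac{\Omega^2}{\sin^2\Omega t}\right],
\qquad \Omega^2=-\frac{i\qh_A}{2\omega}.
\label{rate}
\end{equation}
It treats the Coulomb logarithm as constant during one emission, which is accurate to $O(1/y)$.

The second is the evolution for massless partons \cite{lmw,bmt,iancu,wu}. Its double logarithms come from chains of gluons in which each gluon has a shorter lifetime and a smaller transverse momentum than the one before. Each must also satisfy $k^2>\qh t$, or $\rho>Y$, so that it scatters only once. Their sum obeys
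\begin{equation}
q(Y,\rho)=\rho+\ab\int_0^YdY'\int_{Y'}^{\rho}d\rho'\,q(Y',\rho'),
\qquad \rho\ge Y .
\label{evol}
\end{equation}
The same function corrects the radiation rate, where it is evaluated at the formation time and size of the radiating dipole.

Equation~(\ref{evol}) is solved by Bessel functions \cite{it}. We will use the form
\begin{equation}
q=\frac{U_{-1}-U_3}{\sqrt{\ab}},\qquad
U_n=\oint\frac{dw}{2\pi i}\,w^{n-1}e^{\sqrt{\ab}\,(w\rho+Y/w)}
=\Big(\frac Y\rho\Big)^{n/2}I_n\big(2\sqrt{\ab Y\rho}\big).
\label{sol}
\end{equation}
To verify it, note that $\partial_\rho U_n=\sqrt{\ab}\,U_{n+1}$ and $\partial_YU_n=\sqrt{\ab}\,U_{n-1}$. Hence $\partial_Y\partial_\rho q=\ab q$, and $\partial_Yq=U_{-2}-U_2$ vanishes at $\rho=Y$. Together with $q(0,\rho)=\rho$, these conditions are equivalent to Eq.~(\ref{evol}).

\section{Effects of Radiative Corrections on Heavy Quark Energy Loss}
\label{hvq}

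\subsection{Phase space}
\label{phase}

We first determine where the mass enters the chain. Transverse broadening is described by a dipole of size $x$, formed by the quark in the amplitude and the quark in its conjugate. As $x\to0$ its damping rate is $2\kappa_Tx^2/4$.

The wave function of a soft gluon in the quark is proportional to ${\bf k}/(k^2+\epsilon^2)$, with $\epsilon=\omega/\gamma$. In position space it is $\nabla K_0(\epsilon r)$. The number of gluons around the dipole is therefore
\begin{equation}
dN=\frac{\alpha_sC_F}{\pi^2}\frac{d\omega}{\omega}\,d^2r\,
\big|\nabla K_0(\epsilon|{\bf r}-{\bf x}|)-\nabla K_0(\epsilon r)\big|^2 .
\end{equation}
For $x\ll r$, the square averaged over directions is $\frac12x^2\sum_{ij}(\partial_i\partial_jK_0)^2=x^2\,\Phi(\epsilon r)/r^4$, where
\begin{equation}
\Phi(u)=\frac{u^4}{4}\left[K_0^2(u)+K_2^2(u)\right].
\end{equation}
The gluon and the two quark lines form an adjoint dipole of size $r$, which is damped at the rate $\qh_Ar^2/4$. Multiplying this rate by $dN$ and integrating gives
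\begin{equation}
\delta(2\kappa_T)=\ab\int\frac{d\omega}{\omega}\int\frac{dr^2}{r^2}\;
\Phi\Big(\frac{\omega r}{\gamma}\Big)\,\qh_F .
\label{onegluon}
\end{equation}
Since $\Phi(0)=1$, the massless kernel is recovered for $\omega r\ll\gamma$. For $\omega r\gg\gamma$, $\Phi$ is exponentially small.

With $t=2\omega/k^2$, the measure in Eq.~(\ref{onegluon}) is $dY\,d\rho$ and the cutoff is $kt<2\gamma$. Energy conservation adds $\omega<E$. The first gluon of the chain is thus confined to the region ${\cal D}$ defined by
\begin{equation}
0<Y<\rho,\qquad Y+\frac\rho2<y,\qquad Y+\rho<y+y_m .
\label{D}
\end{equation}
We call the three upper boundaries the saturation, dead-cone and recoil lines. The dead-cone part of the boundary runs between the points
\begin{equation}
P_s=\Big(\frac{2y}3,\frac{2y}3\Big),\qquad
P_c=\big(\max(0,y-y_m),\;2\min(y,y_m)\big)
\end{equation}
of the $(Y,\rho)$ plane. The recoil line is reached only if $y>y_m$.

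The later gluons do not feel the mass. For a gluon $(\omega',k',t')$ the mass adds $\omega'/2\gamma^2$ to the energy denominator $k'^2/2\omega'$, a relative change of $(k't'/2\gamma)^2$. Strong ordering gives $k't'\ll kt\lesssim2\gamma$, so this change is suppressed by a power. It also gives $\omega'\ll\omega$. The rest of the chain therefore sums to the massless function $q(Y,\rho)$, and $\qh_F=\qh_0q$ in Eq.~(\ref{onegluon}).

The same argument applies to the rate (\ref{rate}). Define
\begin{equation}
Q_s=(2\gamma\qh_A)^{1/3},\qquad \omega_s=\gamma Q_s .
\end{equation}
The size of the radiating dipole is $r^2\sim t/\omega$. For $\omega<\omega_s$ its formation time is $t\sim1/|\Omega|$, which places it on the saturation line below $P_s$. For $\omega>\omega_s$ the phase sets $t\sim2\gamma^2/\omega$ and $r\sim\gamma/\omega$, which places it on the dead-cone line. In both cases $kt\lesssim2\gamma$, so Eq.~(\ref{rate}) holds with $\qh_A$ evaluated at that point.

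\subsection{Mean energy loss}

Rotate the time contour in Eq.~(\ref{rate}) to $t=ue^{-i\pi/4}/|\Omega|$. No pole is crossed. With $a=(\omega/\omega_s)^{3/2}$ one has $|\Omega|=Q_sa^{-1/3}/2\gamma$, and
\begin{equation}
\omega\frac{d\Gamma}{d\omega}=\frac{\alpha_sC_F}{\pi}\frac{Q_s}{\gamma}\,a^{-1/3}\,
{\rm Re}\left\{e^{i\pi/4}\int_0^\infty\! du\,e^{-ae^{i\pi/4}u}
\left[\frac1{u^2}-\frac1{\sinh^2u}\right]\right\}.
\label{rot}
\end{equation}
This behaves as $\omega^{-1/2}$ for $\omega\ll\omega_s$. For $\omega\gg\omega_s$ the square bracket may be replaced by $1/3$, giving
\begin{equation}
\omega\frac{d\Gamma}{d\omega}=\frac{2\ab}{3}\,\frac{\gamma^2\qh_F}{\omega^2}.
\label{tail}
\end{equation}

The moments ${\cal M}(s)=\int d\omega\,\omega^s\,d\Gamma/d\omega$ with $\frac12<s<2$ are thus dominated by $\omega\sim\omega_s$. Over such a range $q$ changes by only $O(1/y)$, so it can be evaluated at $P_s$. From Eq.~(\ref{sol}) and $I_1-I_3=4I_2/\xi$, the value of $\qh_A$ there is
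\begin{equation}
\qh_s=\frac{N_c}{C_F}\,\qh_0\,\frac{3I_2(\xi)}{\ab y},\qquad
\xi=\frac43\sqrt{\ab}\,y .
\label{qs}
\end{equation}

Set $\lambda=(2s-1)/3$. The integral of Eq.~(\ref{rot}) over $a$ gives $\Gamma(\lambda)u^{-\lambda}\cos[\pi(1-\lambda)/4]$. The integral over $u$ is
\begin{equation}
\int_0^\infty du\,u^{-\lambda}\left[\frac1{u^2}-\frac1{\sinh^2u}\right]
=-2^{1+\lambda}\,\Gamma(1-\lambda)\,\zeta(-\lambda),
\end{equation}
as follows by analytic continuation from $\sinh^{-2}u=4\sum_lle^{-2lu}$. Therefore
\begin{equation}
{\cal M}(s)=-\frac43\alpha_sC_F\frac{Q_s}{\gamma}\,\omega_s^s\;
2^\lambda\zeta(-\lambda)\,\frac{\cos[\pi(1-\lambda)/4]}{\sin\pi\lambda}.
\label{mom}
\end{equation}
Its pole at $s=2$ reproduces Eq.~(\ref{tail}). At $s=1$ we obtain the mean loss,
\begin{equation}
F=\frac83\,\big|\zeta(-\tfrac13)\big|\,\alpha_sC_F
\left[\frac{N_c}{C_F}\,\gamma\,\qh_0\,\frac{3I_2(\xi)}{\ab y}\right]^{2/3},
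\label{F}
\end{equation}
where $\frac83|\zeta(-\frac13)|\simeq0.740$. The elastic loss, of order $\alpha_s^2T^2y$, is smaller by a power of $\gamma$.

The numerical coefficient is simply an integral of the known rate. The higher orders are contained in the factor $[8I_2(\xi)/\xi^2]^{2/3}$ by which Eq.~(\ref{F}) exceeds its leading-order value. For large $\xi$ this factor grows as $e^{2\xi/3}$, which gives the first law in Eq.~(\ref{powers}).

\subsection{Momentum diffusion}

The diffusion coefficients receive contributions from the whole boundary of ${\cal D}$. The elastic term in $2\kappa_T$ is $\qh_0\rho_{\max}$, where $\rho_{\max}=\min(2y,y+y_m)$ corresponds to the largest possible transfer. Let $Y_{\max}(\rho)$ be the upper edge of ${\cal D}$. Adding Eq.~(\ref{onegluon}) and using $\partial_\rho q=1+\ab\int_0^Yq\,dY'$ gives
\begin{equation}
\frac{2\kappa_T}{\qh_0}=\rho_{\max}+\ab\int_{\cal D}dY\,d\rho\;q
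=\int_0^{\rho_{\max}}d\rho\;(\partial_\rho q)\big|_{Y=Y_{\max}(\rho)} .
\label{kTint}
\end{equation}

The radiative part of $\kappa_L$ is $\int d\omega\,\omega^2d\Gamma/d\omega$. By Eq.~(\ref{tail}), it is logarithmic for $\omega_s<\omega<\min(\gamma^2T,E)$. Since $\rho=2\ln(\omega/\gamma T)$ on the dead-cone line,
\begin{equation}
\kappa_L^{\rm rad}=\frac{\ab}{3}\,\gamma^2\qh_0\int_{P_s}^{P_c}d\rho\;q\Big(y-\frac\rho2,\rho\Big).
\label{kLint}
\end{equation}
Correlations between two emissions add a term weighted by $\omega_1\omega_2$. This weight is suppressed by a power unless $\omega_1\sim\omega_2$, so it yields no double logarithm.

The elastic part of $\kappa_L$ is $(\frac23-\frac16f_q)\gamma^2\qh_0$ for $y<y_m$, as rederived in section~\ref{higher}. For $y>y_m$, recoil limits it to order $\qh_0E/T$, which is smaller by a power.

Both integrals can be done exactly. For $b=0,1$ define
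\begin{align}
G_b(Y,\rho)&=\oint_{|w|<1/\sqrt2}\frac{dw}{2\pi i}\,w^{b-1}\frac{1-w^4}{1-2w^2}\,
e^{\sqrt{\ab}(w\rho+Y/w)}\nonumber\\
&=U_b+2U_{b+2}+3\sum_{l\ge2}2^{l-2}U_{b+2l}.
\end{align}
Along the dead-cone line, $d/d\rho$ multiplies the integrand by $-\sqrt{\ab}\,(1-2w^2)/2w$, which cancels the denominator. Using $\partial_\rho q=U_0-U_4$, we find on this line
\begin{equation}
\frac{dG_0}{d\rho}=-\frac{\ab}{2}\,q,\qquad
\frac{dG_1}{d\rho}=-\frac{\sqrt{\ab}}{2}\,\partial_\rho q .
\end{equation}
Along the recoil line, $d(U_1+U_3)/d\rho=-\sqrt{\ab}\,\partial_\rho q$. Along the saturation line, $dq/d\rho=\partial_\rho q$ because $\partial_Yq=0$ there.

Every integrand is thus a total derivative. Since $U_n=I_n(\xi)$ at $P_s$, and $U_n=0$ at $Y=0$ for $n>0$, the results are
\begin{align}
\kappa_T&=\frac{\qh_0}{2\sqrt{\ab}}\Big[I_1(\xi)-I_3(\xi)+2G_1(P_s)-2G_1(P_c)+U_1(P_c)+U_3(P_c)\Big],
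\label{kT}\\
\kappa_L&=\gamma^2\qh_0\Big[\tfrac23\big(G_0(P_s)-G_0(P_c)\big)
+\big(\tfrac23-\tfrac16f_q\big)\,\theta(y_m-y)\Big].
\label{kL}
\end{align}
Unlike the broadening of a massless quark, neither depends on the length of the plasma.

For $y<y_m$, the heavy quark limit of Refs.~\cite{ds,rsw}, these reduce to
\begin{align}
\kappa_T&=\frac{3\qh_0}{2\sqrt{\ab}}\Big[I_1(\xi)+\sum_{l\ge1}2^{l-1}I_{2l+1}(\xi)\Big],
\label{kTh}\\
\kappa_L&=\frac23\gamma^2\qh_0\Big[I_0(\xi)+2I_2(\xi)+3\sum_{l\ge2}2^{l-2}I_{2l}(\xi)-\frac{f_q}4\Big].
\label{kLh}
\end{align}
Differentiating the first form of Eq.~(\ref{kTint}) with respect to $y$ moves only the dead-cone line and produces the integral in Eq.~(\ref{kLint}). The two coefficients are therefore related to all orders by
\begin{equation}
\kappa_L=\gamma^2\left[\frac23\,\frac{d\kappa_T}{d\ln\gamma}-\frac{f_q}{6}\,\qh_0\right].
\label{rel}
\end{equation}

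In powers of $X=\ab y^2$,
\begin{align}
\kappa_T&=\qh_0\,y\left[1+\tfrac{8}{27}X+\tfrac{34}{1215}X^2+\dots\right],\\
\kappa_L&=\gamma^2\qh_0\left[\tfrac23-\tfrac16f_q+\tfrac{16}{27}X+\tfrac{68}{729}X^2+\dots\right].
\end{align}
The same coefficients follow from inserting the first iteration of Eq.~(\ref{evol}), $q=\rho+\ab(Y\rho^2/2-Y^3/6)$, directly into Eqs.~(\ref{kTint}) and (\ref{kLint}). As a second check, take $y=3y_m$, where ${\cal D}$ is a triangle of area $4y_m^2$ with its centroid at $\rho=2y_m$. Equation~(\ref{kT}) then gives $2\kappa_T/\qh_0=2I_1(\xi)/\sqrt{\ab}=4y_m+8\ab y_m^3+\dots$, as it should.

For large $X$ we use $\sum_{n=-\infty}^\infty v^nI_n(\xi)=e^{\xi(v+1/v)/2}$ at $v=\pm\sqrt2$. The terms with negative $n$ are $O(e^\xi)$, so Eqs.~(\ref{kTh}) and (\ref{kLh}) become
\begin{equation}
\kappa_T=\frac{3\qh_0}{4\sqrt{2\ab}}\Big[\sinh\big(\sqrt{2\ab}\,y\big)+O(e^\xi)\Big],\qquad
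\kappa_L=\frac{\gamma^2\qh_0}{2}\Big[\cosh\big(\sqrt{2\ab}\,y\big)+O(e^\xi)\Big].
\end{equation}
Since $\sqrt2>4/3$, the hyperbolic terms eventually dominate, which gives the last two laws in Eq.~(\ref{powers}). This exponent cannot be obtained by substituting $\qh_s$ into a leading-order formula. The drag is controlled by the point $P_s$, whereas the diffusion is controlled by the maximum of $Y\rho$ on the dead-cone line, at $(Y,\rho)=(y/2,y)$.

For $\ab=0.3$, $\gamma=10$ and $n_f=3$, the series for $y<y_m$ enhance $F$, $\kappa_T$ and $\kappa_L$ by factors of about $1.2$, $1.5$ and $3$. These numbers are only indicative, since $y=2.3$ is not large.

\subsection{Running coupling}

At still larger $y$ the running of the coupling matters. Following Ref.~\cite{it}, we replace $\ab$ inside the integrals of Eqs.~(\ref{evol}), (\ref{kTint}) and (\ref{kLint}) by
\begin{equation}
\ab(\rho)=\frac{b_0}{\rho+\rho_0},\qquad b_0=\frac{12N_c}{11N_c-2n_f},\qquad\rho_0>0 .
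\end{equation}
The source term $\rho$ may be replaced by any positive nondecreasing function not exceeding it. The known result $\ln q(Y,Y)\simeq4\sqrt{b_0Y}$ \cite{it,cmt} then gives $\ln(F/\gamma^{2/3})\simeq\frac83\sqrt{2b_0y/3}$. For the diffusion coefficients, these equations imply
\begin{equation}
\lim_{y\to\infty}\frac{\ln(\kappa_T/\qh_0)}{\sqrt y}
=\lim_{y\to\infty}\frac{\ln(\kappa_L/\gamma^2\qh_0)}{\sqrt y}
=2\sqrt{(2+\ln2)\,b_0}\qquad(y<y_m).
\label{run}
\end{equation}
We prove this by bounding $q$ from both sides. Let $Y_1=y/(2+\ln2)$.

For the upper bound, define $A(Y)$ and $B(\rho)$ by $A(0)=B(0)=0$ and
\begin{equation}
A'(Y)=\sqrt{\frac{b_0}{\min(Y,Y_1)}},\qquad
B'(\rho)=\frac{\sqrt{b_0\min(\rho,Y_1)}}{\rho}.
\end{equation}
Then $A'B'\ge b_0/\rho\ge\ab(\rho)$ whenever $Y\le\rho$. Integrating over the domain of Eq.~(\ref{evol}) gives
\begin{equation}
1+\iint\ab\,e^{A+B}\le1+(e^A-1)(e^B-1)\le e^{A+B}.
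\end{equation}
Iterating Eq.~(\ref{evol}) therefore shows that $q\le2y\,e^{A+B}$ in ${\cal D}$.

The function $A+B$ is increasing and concave. Its maximum in ${\cal D}$ lies on the dead-cone line where $A'=2B'$, at $Y=(1+\ln2)Y_1$ and $\rho=2Y_1$. There $A=B=(2+\ln2)\sqrt{b_0Y_1}$. Their sum is $2\sqrt{(2+\ln2)b_0y}$, which is the required upper bound.

For the lower bound, fix a small $\eta>0$ and consider the curve
\begin{equation}
\rho=uY_1,\qquad Y=(1-\eta)\,g(u)\,Y_1,\qquad \eta\le u\le2,
\end{equation}
with $g(u)=u$ for $u\le1$ and $g(u)=1+\ln u$ for $u\ge1$. Divide it into finitely many steps with $u_{i+1}\le u_i/(1-\eta)$. Since $g(u)\le u$, the rectangle spanned by each step lies in $Y\le\rho$.

All terms in the iteration of Eq.~(\ref{evol}) are positive. Keeping only the integrations inside one rectangle shows that $q$ grows across it by at least the factor
\begin{equation}
\sum_{l\ge0}\frac{Z^l}{(l!)^2}=I_0(2\sqrt Z),\qquad Z=\Delta Y\int\ab\,d\rho .
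\end{equation}
As $y\to\infty$, $Z\simeq(1-\eta)b_0Y_1\,\Delta g\,\Delta\ln u$ and $\ln I_0(2\sqrt Z)\simeq2\sqrt Z$. The Cauchy--Schwarz inequality gives
\begin{equation}
\sum_{\rm steps}\sqrt{\Delta g\,\Delta\ln u}\;\ge\int_\eta^2du\sqrt{g'(u)/u}=2-2\sqrt\eta+\ln2 .
\end{equation}
At the end of the curve, therefore,
\begin{equation}
\ln q\ge2\sqrt{(1-\eta)b_0Y_1}\,(2-2\sqrt\eta+\ln2)\,[1+o(1)].
\end{equation}
Because $q$ increases in both variables, the same bound holds on a unit square in ${\cal D}$ and on a unit segment of the dead-cone line. The remaining factors in Eqs.~(\ref{kTint}) and (\ref{kLint}) are powers of $y$. Letting $\eta\to0$ establishes Eq.~(\ref{run}).

\subsection{Higher cumulants}
\label{higher}

For $1\ll\gamma\ll m/T$, the higher cumulants are controlled by momentum transfers of order $\gamma T$ in the quark rest frame. In this subsection only, we assume the standard collinear factorization of such hard collisions \cite{css}, with the plasma in place of a hadron. Parton distributions and twist-two operators of a thermal state have been used for other observables in Refs.~\cite{cw,ch}.

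Let the quark move along $z$. A plasma parton with $p^+=p^0-p^z$ has energy $K=\gamma p^+$ in the quark frame. If it scatters through an angle $\theta$ and $v=\sin^2(\theta/2)$, the quark loses the momentum $2\gamma Kv$ in the plasma frame. The Born cross sections \cite{mt} are
\begin{equation}
d\sigma_a=\frac{\pi\alpha_s^2c_a}{K^2}\,h_a(v)\,\frac{dv}{v^2},
\end{equation}
with $c_g=\frac12$, $h_g=1-2v+2v^2$ for gluons and $c_q=\frac29$, $h_q=1-v$ for quarks.

Let $d\phi_a(p^+,\mu)$ be the parton flux per unit plasma-frame time at the factorization scale $\mu$, and define its moments $O_a^{(J)}=\int d\phi_a\,(p^+)^{J-1}$. Integrating $(2\gamma Kv)^j\,d\sigma_a\,d\phi_a$ gives
\begin{equation}
\kappa_j=2^j\pi\alpha_s^2\,\gamma^{2j-2}
\left[\frac{j^2-j+2}{2(j-1)j(j+1)}\,O_g^{(j-1)}+\frac{2}{9j(j-1)}\,O_q^{(j-1)}\right].
\label{kj}
\end{equation}

Three checks are available. For a free gas, $O_a^{(1)}=n_a$, and $j=2$ gives the elastic term used in Eq.~(\ref{kL}). For large $j$, the free gas gives the radius of convergence $1/(4\gamma^2T)$ found for the cumulant series in Ref.~\cite{ds}. Finally, Eq.~(\ref{evol}) generates a soft gluon flux $4\pi\alpha_s^2c_g\,d\phi_g=\ab\qh_F\,dp^+/p^+$. Inserting it at $j=2$, with $d\rho=2\,dp^+/p^+$, reproduces Eq.~(\ref{kLint}) and its coefficient without use of the rate (\ref{rate}).

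For $j\ge3$ the extra powers of $p^+$ remove this soft region, and no double logarithms arise. Indeed, choose a scale $k_0$ with $Q_s\ll k_0\ll\gamma T$. Rest-frame transfers below $k_0$ contribute at most of order $(\gamma k_0)^{j-2}\kappa_L$, which is smaller than Eq.~(\ref{kj}) by a power of $k_0/\gamma T$. Equation~(\ref{kj}), with $\alpha_s$ and $O_a$ evaluated at $\mu\sim\gamma T$, thus has only $O(\alpha_s(\gamma T))$ and power corrections. The plasma itself need not be weakly coupled.

For $j=3$, the moment $O_a^{(2)}$ is the $++$ component of the quark or gluon stress tensor, which equals the enthalpy density $w_a$. Hence
\begin{equation}
\kappa_3=\frac{4\pi}{3}\,\alpha_s^2(\gamma T)\,\gamma^4\left[w_g(\gamma T)+\frac29\,w_q(\gamma T)\right].
\label{k3}
\end{equation}
The sum $w=w_g+w_q$ is scale independent and equals $T$ times the entropy density. To this order the equation of state alone therefore bounds the third cumulant,
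\begin{equation}
\frac{8\pi}{27}\le\frac{\kappa_3}{\alpha_s^2\gamma^4w}\le\frac{4\pi}{3}.
\end{equation}
At asymptotic scales $w_g/w\to16/(16+3n_f)$, and the ratio tends to $24\pi/25$ for $n_f=3$.

\section{Dileptons from Heavy Quark Decays}
\label{dil}

We now replace the constant loss of Ref.~\cite{lv} by the calculated one. For independent emissions, the loss $\Delta E$ along a path of length $L$ obeys \cite{bdms}
\begin{equation}
\big\langle e^{-\nu\Delta E}\big\rangle=\exp\Big[-\int_0^Ld\tau\,S(\nu)\Big],\qquad
S(\nu)=\int d\omega\,(1-e^{-\nu\omega})\frac{d\Gamma}{d\omega}.
\end{equation}
For $\nu\omega_s\lesssim1$, the integral is dominated by $\omega\sim\omega_s$. The Mellin representation of $1-e^{-\nu\omega}$ then gives
\begin{equation}
S(\nu)=-\int_{c-i\infty}^{c+i\infty}\frac{ds}{2\pi i}\,\Gamma(-s)\,\nu^s{\cal M}(s),\qquad \tfrac12<c<1,
\label{S}
\end{equation}
with ${\cal M}$ from Eqs.~(\ref{qs}) and (\ref{mom}). One has $S\le\nu F$, and $S\to\nu F$ for $\nu\omega_s\ll1$.

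Take back-to-back pairs with a common transverse momentum $p\gg m$, a spectrum $dN/dp\propto p^{-n-1}$ with $n\gg1$, and a rapidity gap $\Delta$. In Bjorken flow each quark keeps its rapidity and has $\gamma\simeq p/m$ in the fluid frame \cite{lv}. Let the quarks lose small fractions $\delta_1,\delta_2$ of their momenta, and let the leptons carry fractions $z_1,z_2$ of what remains. The pair mass is
\begin{equation}
M^2=2z_1z_2\,p^2(1-\delta_1)(1-\delta_2)(1+\cosh\Delta).
\end{equation}

At fixed $z_i$ and $\Delta$, the yield above a given $M$ is multiplied by $[(1-\delta_1)(1-\delta_2)]^{n/2}\simeq e^{-n(\delta_1+\delta_2)/2}$. Its ratio to the yield without energy loss is therefore
\begin{equation}
R_{ll}(M)=\left\langle\exp\Big[-\sum_{i=1,2}\int_0^{L_i}d\tau\,S\Big(\frac{n}{2p}\Big)\Big]\right\rangle .
\label{Rll}
\end{equation}
The average is over the two path lengths, and over $z_i$ and $\Delta$ with their weights in the unquenched yield. The rapidity coverage of a detector enters only through these weights. We assume that the single lepton cuts lie well below the lepton momenta.

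When $nQ_s\ll m$, the exponent reduces to $-\frac n2[\bar\delta(L_1)+\bar\delta(L_2)]$, where $\bar\delta$ is the mean fractional loss. In Bjorken flow $\tau\qh_s$ is constant to our accuracy. Thus $F\propto\tau^{-2/3}$, and Eq.~(\ref{F}) integrates to
\begin{equation}
\bar\delta(L)=8\,\big|\zeta(-\tfrac13)\big|\,\alpha_sC_F
\left(\frac{\tau\qh_s}{m}\right)^{2/3}\left(\frac Lp\right)^{1/3}.
\label{delta}
\end{equation}
The local rate fails at times earlier than the formation time. Those times contribute a fraction of order $(t_s/L)^{1/2}$, where $t_s=2\gamma/Q_s$ is evaluated at $\tau=L$.

A constant $dE/dx$ would give $\bar\delta\propto L/p$ for both flavors. Equation~(\ref{delta}) instead depends weakly on the path length and decreases with the mass. The radiative corrections multiply the exponent of the suppression by $[8I_2(\xi)/\xi^2]^{2/3}$, so the suppression fades more slowly with $M$ than at leading order.

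\section{Single Leptons from Heavy Quark Decays}
\label{single}

A single lepton has transverse momentum $zp(1-\delta)$. The same argument gives the suppression of the yield above a given lepton $p_T$,
\begin{equation}
R_l(p_T)=\left\langle\exp\Big[-\int_0^Ld\tau\,S\Big(\frac np\Big)\Big]\right\rangle
\;\ge\;\big\langle e^{-n\bar\delta(L)}\big\rangle ,
\end{equation}
where $p=p_T/z$. Equality is approached for $nQ_s\ll m$.

At equal quark momentum, the values of $y$ for charm and bottom differ only by $\ln(m_b/m_c)$. The double logarithms then cancel in the ratio of their losses, leaving
\begin{equation}
\frac{\bar\delta_b}{\bar\delta_c}=\left(\frac{m_c}{m_b}\right)^{2/3}\left[1+O\Big(\frac1y\Big)\right].
\end{equation}
The leading factor is $0.42$ for the masses $m_c=1.3$ GeV and $m_b=4.75$ GeV used in Ref.~\cite{lv}. The leading-order mass hierarchy thus survives the resummation. It strengthens the bottom dominance that was found there with equal losses.

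\section{Summary and Discussion}
\label{sum}

The mean energy loss and the two diffusion coefficients of a fast heavy quark have been obtained in closed form to all orders in the double logarithms, for $1\ll\gamma\ll(m/T)^3$. They acquire anomalous powers of $\gamma$, and in the heavy quark limit the two diffusion coefficients are tied together by Eq.~(\ref{rel}). At fixed coupling, all three exponents move from their leading-order values toward those of the strongly coupled plasma. With a running coupling, the corrections grow faster than any power of $\ln\gamma$ but more slowly than any power of $\gamma$.

The results have several limitations. They hold at double-logarithmic accuracy and build on the published rate (\ref{rate}) and evolution equation (\ref{evol}). The exponents in Eq.~(\ref{powers}) receive corrections of order $\ab$, and the asymptotic forms set in slowly, so the full Bessel series should be used at moderate $y$. Equations~(\ref{kj}) and (\ref{k3}) also require collinear factorization in a thermal state, which we have assumed and not proved.

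At the momenta accessible to ALICE and CMS, single logarithms, elastic loss and finite-length effects are not small. A numerical prediction would have to include them, along with realistic production spectra, hadronization and flow, and we have not attempted one. The largest correction found here is to $\kappa_L$. It would be useful to calculate its single logarithms next and to match Eq.~(\ref{kL}) to the complete order-$g^4$ result of Ref.~\cite{ds}.

\end{document}
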